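\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{Cosine functions close to arbitrary cosine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: We describe all pairs $(C,D)$ of commuting cosine functions in a unital Banach algebra such that $\limsup_{t\to\infty}\Vert C(t)-D(t)\Vert<2$. Neither function is assumed to be scalar, continuous or bounded. If the upper limit is less than $\frac{8}{3\sqrt3}$, then $(C(t)-D(t))^2=0$, and $C=D$ as soon as $\Vert C(t)\Vert=o(t)$. The constants and the growth condition are optimal. Bounded cosine functions which do not commute are similar in the bidual when their distance is less than $\frac12$, whatever their bounds, and this becomes false for every constant larger than $\sqrt2$.

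{\it Keywords: Cosine function, zero-two law, spectral synthesis, invariant mean, similarity.}

\section{Introduction}

Let $A$ be a complex Banach algebra with unit $1$, and let $G$ be an abelian group. A $G$-cosine family is a map $C:G\to A$ such that
\begin{equation}\label{dal}
C(0)=1,\qquad C(g+h)+C(g-h)=2C(g)C(h)\quad(g,h\in G),
\end{equation}
and it is called a cosine function when $G=\R$. Such a map is even, its values commute, and $C(ng)=T_n(C(g))$, where $T_n$ is the $n$-th Chebyshev polynomial. We say that $C$ and $D$ commute if $C(g)D(h)=D(h)C(g)$ for all $g,h$, and we then denote by $A_1$ the closed algebra which they generate. We write $\rho$ for the spectral radius, and we set $\dist(C,D)=\sup_g\Vert C(g)-D(g)\Vert$ and
$$\Omega(m)=\Big\{r>0:\ \sup_{t\in\R}|\cos t-\cos rt|\le m\Big\}\qquad(m\ge0).$$
By \cite[Lemma 3.5]{e1}, $\Omega(m)$ is a finite set of quotients of odd integers if $m<2$, and $\Omega(m)=\{1\}$ if $m<\frac{8}{3\sqrt3}$.

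The condition $\sup_t\Vert D(t)-\cos(at)\Vert<\kappa$, where $a\in\R$, forces a cosine function $D$ to be $\cos(at)$ if $\kappa$ is small. This was obtained for $\kappa=\frac12$ by Bobrowski and Chojnacki \cite{bc}, and for $\kappa=1$ by Schwenninger and Zwart \cite{sz1} and Chojnacki \cite{c1}. The optimal value $\frac{8}{3\sqrt3}$ is due independently to Bobrowski, Chojnacki and Gregosiewicz \cite{bcg} and to Esterle \cite{e1}. Esterle also showed in \cite[Theorem 3.6]{e1} that for $\kappa=2$ one has $D(t)=\sum_j\cos(b_jt)p_j$, with finitely many orthogonal idempotents $p_j$. He then found in \cite{e2} the optimal constant $\frac{\sqrt5}{2}$ for arbitrary abelian groups. When $a=0$ there are zero-two laws at the origin \cite{sz2,c2,e3} and at infinity \cite{sz3}, and a law at infinity for general $a$ is asked for in \cite{sz1,sz3}. In all these results one of the two families is scalar.

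Our aim is to remove this restriction. Call two commuting cosine functions $C',C''$ \emph{disjoint} if $(C'(s)-1)(C''(t)-1)=0$ for all $s,t$. We show in Theorem \ref{main} that if $C$ and $D$ commute, if $C-D$ is bounded near infinity, and if $m=\limsup_{t\to\infty}\rho(C(t)-D(t))<2$, then
$$C(t)-1=\sum_{r\in\Omega(m)}(C_r(t)-1),\qquad D(t)-1=\sum_{r\in\Omega(m)}(C_r(rt)-1)+N(t).$$
Here the $C_r$ are pairwise disjoint cosine functions and $N(s)N(t)=0$. The term $N$ vanishes if $\Vert C(t)\Vert=o(t)$, but may be nonzero if $\Vert C(t)\Vert=O(t)$. In particular two commuting bounded cosine functions at distance less than $\frac{8}{3\sqrt3}$ are equal. We recover Esterle's theorem when $C(t)=\cos(at)$, and we also obtain a law at the origin for pairs and a description of the isolated bounded cosine functions of any Banach algebra.

Without commutativity the most one can hope for is similarity, and it is natural to ask whether $\frac{8}{3\sqrt3}$ is still the right constant. We show in Section 4 that it is not, even for matrices, but that the constant $\frac12$ works in the bidual of every Banach algebra. We have not determined the best constant for this last problem, which lies in $[\frac12,\sqrt2]$.

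The proof in \cite{e1} reduces to algebras with a single character, which is no longer possible here since $\widehat{A_1}$ can be infinite. We use instead spectral synthesis in two variables, a classical tool for theorems of Gelfand type. Averages of $(C(t)-D(t))^2$, which we use for unbounded functions, appear for scalar $C$ in \cite{c1}.

\section{Commuting bounded cosine families and spectral synthesis}

Let $\Gamma$ be the compact dual of the discrete group $G$, written additively. By Kannappan's theorem \cite{k}, the bounded complex $G$-cosine families are the functions $\re\alpha$, $\alpha\in\Gamma$. For $f\in\ell^1(G\times G)$ set $\widehat f(\alpha,\beta)=\sum f(g,h)\alpha(g)\beta(h)$, and let $L$ be the convolution subalgebra consisting of those $f$ which are even in each variable. If $C,D$ are commuting bounded $G$-cosine families, then by (\ref{dal}) the formula
$$\theta(f)=\sum_{g,h}f(g,h)C(g)D(h)$$
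defines a bounded unital homomorphism $\theta:L\to A_1$.

We need two facts about the compact group $\Gamma^2$.
\begin{itemize}
\item If $F$ is closed and $V\supset F$ is open, then some $\widehat f$ equals $1$ on $F$ and $0$ off $V$ \cite[Section 2.6]{r}.
\item A finite union $F$ of closed subgroups is a set of synthesis \cite[Theorem 7.5.2]{r}: if $\widehat f=0$ on $F$, then $f$ is a limit in $\ell^1$ of functions whose transforms vanish on neighbourhoods of $F$.
\end{itemize}

\begin{proposition}\label{syn}
Let $F\subset\Gamma^2$ be a finite union of closed subgroups, invariant under $(\alpha,\beta)\mapsto(\alpha,-\beta)$. Assume that for every $\chi\in\widehat{A_1}$ there is $(\alpha,\beta)\in F$ such that $\chi\circ C=\re\alpha$ and $\chi\circ D=\re\beta$. Then $\theta(f)=0$ for every $f\in L$ such that $\widehat f=0$ on $F$.
\end{proposition}

Proof: Write $f=\lim f_n$, where $\widehat{f_n}=0$ on an open set $V_n\supset F$. The set $F$ is invariant under the four changes of signs. Averaging over them, we may assume that $f_n\in L$ and that $V_n$ is invariant. In the same way we find $h_n\in L$ whose transform is $1$ on $F$ and $0$ off $V_n$. Then $f_n*h_n=0$. If $\chi$ and $(\alpha,\beta)$ are as in the statement, then $\chi(\theta(h_n))=\widehat{h_n}(\alpha,\beta)=1$. So $\theta(h_n)$ is invertible, $\theta(f_n)=0$, and $\theta(f)=0$. $\square$

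\medskip
The following consequence extends \cite[Theorem 2.3]{e1} and the zero-$\frac{\sqrt5}{2}$ law of \cite{e2} to pairs.

\begin{corollary}
Let $C,D$ be commuting bounded $G$-cosine families. If $\rho(C(g)-D(g))=0$ for every $g$, then $C=D$. In particular $C=D$ if $\dist(C,D)<\frac{\sqrt5}{2}$.
\end{corollary}

Proof: Take $F=\{(\alpha,\pm\alpha):\alpha\in\Gamma\}$ and $\widehat f(\alpha,\beta)=\re\alpha(g)-\re\beta(g)$. For the last assertion, bounded complex cosine families at distance less than $\frac{\sqrt5}{2}$ are equal by \cite{e2}, so that $\chi\circ C=\chi\circ D$ for every $\chi\in\widehat{A_1}$. $\square$

\section{When commuting cosine functions are at distance less than 2}

In this section $G=\R$. Then $\Gamma$ is a vector space over $\Q$, with $(r\alpha)(t)=\alpha(rt)$.

\begin{lemma}\label{scal}
Let $\alpha,\beta\in\Gamma$. If $\limsup_{t\to\infty}|\re\alpha(t)-\re\beta(t)|\le m<2$, then $\beta=\pm r\alpha$ for some $r\in\Omega(m)$.
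\end{lemma}

Proof: Let $H$ be the closure in $\T^2$ of the group $\{(\alpha(t),\beta(t)):t\in\R\}$. Each point of $\T^2$ is a cluster point of the sequence of its positive powers, and so $|\re z-\re w|\le m$ for $(z,w)\in H$. The annihilator of $H$ is $\{(j,k)\in\Z^2:j\alpha+k\beta=0\}$. Since $\Gamma$ is torsion-free, it is $\{0\}$, $\Z^2$, or $\Z(p,-q)$ with $p,q$ coprime.

The first case is excluded because $(1,-1)\notin H$. In the second case $\alpha=\beta=0$, and we take $r=1$. In the third case $H=\{(e^{iqx},e^{ipx}):x\in\R\}$, so that $\sup_x|\cos qx-\cos px|\le m$. Hence $pq\ne0$ and $|p/q|\in\Omega(m)$, while $q\beta=p\alpha$. $\square$

\begin{proposition}\label{bdd}
Let $C,D$ be commuting bounded cosine functions such that $\limsup_{t\to\infty}\rho(C(t)-D(t))\le m<2$. Then there are pairwise disjoint bounded cosine functions $C_r$, $r\in\Omega(m)$, with values in $A_1$, such that
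\begin{equation}\label{dec}
C(t)-1=\sum_r(C_r(t)-1),\qquad D(t)-1=\sum_r(C_r(rt)-1)\qquad(t\in\R).
\end{equation}
\end{proposition}

Proof: Set $\Sigma=\Omega(m)\cup(-\Omega(m))$, and for $s\in\Sigma$ let $\ell_s$ be the closed subgroup $\{(\alpha,s\alpha):\alpha\in\Gamma\}$. By Lemma \ref{scal}, Proposition \ref{syn} applies to $F=\bigcup_{s\in\Sigma}\ell_s$.

Fix $r\in\Omega(m)$ and $t\in\R$, and let $k={\rm card}\,\Sigma-1$. For $s\in\Sigma\setminus\{r\}$ set $\lambda_s(\alpha,\beta)=(r-s)^{-1}(\beta-s\alpha)\in\Gamma$. This equals $\alpha$ on $\ell_r$ and $0$ on $\ell_s$. Consider
$$\varphi(\alpha,\beta)=\prod_{s\in\Sigma\setminus\{r\}}\big(1-\re\lambda_s(\alpha,\beta)(t)\big)^{1/k}.$$
The function $(\alpha,\beta)\mapsto\re\lambda_s(\alpha,\beta)(t)$ is the transform of a probability measure on $\R^2$ carried by at most two points. On $[-1,1]$ we have $(1-x)^{1/k}=1-\sum_{n\ge1}a_nx^n$, with $a_n\ge0$ and $\sum a_n=1$. Hence $\varphi$ is the transform of an element of $\ell^1(\R^2)$ of norm at most $2^k$.

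Moreover $\varphi(-\alpha,-\beta)=\varphi(\alpha,\beta)$, $\varphi=1-\re\alpha(t)$ on $\ell_r$, and $\varphi=0$ on the other $\ell_s$. So $\varphi(\alpha,\beta)+\varphi(\alpha,-\beta)$ is the transform of some $f_{r,t}\in L$ such that $\Vert f_{r,t}\Vert_1\le2^{k+1}$ and
$$1-\widehat{f_{r,t}}(\alpha,\beta)=\begin{cases}\re\alpha(t)&\text{on }\ell_r\cup\ell_{-r},\\ 1&\text{on }\ell_s,\ s\in\Sigma\setminus\{r,-r\}.\end{cases}$$
Set $C_r(t)=1-\theta(f_{r,t})$, which is bounded in $t$. D'Alembert's equation for $C_r$, disjointness and (\ref{dec}) are all identities of the form $\theta(f)=0$. In each case the last display shows that $\widehat f=0$ on every $\ell_s$, since $\re\beta(t)=\re\alpha(rt)$ on $\ell_{\pm r}$. They therefore follow from Proposition \ref{syn}. $\square$

\medskip
The next lemma will allow us to drop boundedness.

\begin{lemma}\label{unb}
Let $C,D$ be commuting cosine functions, set $\Delta=C-D$, and assume that $\limsup_{t\to\infty}\Vert\Delta(t)\Vert<\infty$.

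(i) $K:=\sup_{t\in\R}\Vert\Delta(t)\Vert$ is finite.

(ii) $\sup_s\Vert C(s)\Delta(t)\Vert<\infty$ for each $t$, and $\sup_{s,t}\Vert C(s)\Delta(t)^2\Vert<\infty$.

(iii) If $\Delta(t)^2=0$ and $\liminf_{n\to\infty}\Vert C(nt)\Vert/n=0$, then $\Delta(t)=0$.
\end{lemma}

Proof: Subtracting the equations for $C$ and $D$ gives
\begin{equation}\label{coc}
\Delta(s+t)+\Delta(s-t)=2C(s)\Delta(t)+2\Delta(s)D(t).
\end{equation}

(i) Let $a>0$ be such that $\Delta$ is bounded on $[a,\infty)$. By (\ref{coc}), $C(s)\Delta(a)$ is bounded for $s\ge2a$. Since $C(s)=2C(a)C(s+a)-C(s+2a)$, it is bounded for $s\ge a$. Now (\ref{coc}) shows that $\Delta(s-a)$ is bounded for $s\ge a$, and $\Delta$ is even.

(ii) The first assertion follows from (i) and (\ref{coc}). Taking $s=t$ in (\ref{coc}), we see that $4D(t)\Delta(t)=\Delta(2t)-2\Delta(t)^2$ is bounded. The second assertion follows on multiplying (\ref{coc}) by $\Delta(t)$.

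(iii) As $\Delta(t)^2=0$, we have $\Delta(nt)=T_n(C(t))-T_n(C(t)-\Delta(t))=T_n'(C(t))\Delta(t)$. For $n\ge2$ the identity $2T_n=\frac{T'_{n+1}}{n+1}-\frac{T'_{n-1}}{n-1}$ then gives $\Vert C(nt)\Delta(t)\Vert\le\frac{K}{n-1}$. Since $1=2C(nt)^2-C(2nt)$, we obtain
$$\Vert\Delta(t)\Vert\le\frac{2K\Vert C(nt)\Vert}{n-1}+\frac{K}{2n-1},$$
and the lower limit of the right-hand side is $0$. $\square$

\medskip
We can now prove the main result.

\begin{theorem}\label{main}
Let $C,D$ be commuting cosine functions in a unital Banach algebra. Assume that $\limsup_{t\to\infty}\Vert C(t)-D(t)\Vert<\infty$, and set $m=\limsup_{t\to\infty}\rho(C(t)-D(t))$.

(i) If $m<2$, there are pairwise disjoint cosine functions $C_r:\R\to A_1$, $r\in\Omega(m)$, bounded for $r\ne1$, and a bounded function $N:\R\to A_1$, such that for all $s,t\in\R$ we have $N(s)N(t)=0$ and
$$C(t)-1=\sum_r(C_r(t)-1),\qquad D(t)-1=\sum_r(C_r(rt)-1)+N(t).$$
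If $\Vert C(t)\Vert=o(t)$ as $t\to\infty$, then $N=0$.

(ii) If $m<\frac{8}{3\sqrt3}$, then $(C(s)-D(s))(C(t)-D(t))=0$ for all $s,t\in\R$. If moreover $\Vert C(t)\Vert=o(t)$, and in particular if $C$ is bounded, then $C=D$.
\end{theorem}

Proof: (i) We may assume that $\Delta=C-D$ is not identically zero. Let
$$B=\Big\{b\in A_1:\ \Vert b\Vert_B:=\sup_s\Vert C(s)b\Vert<\infty\Big\}.$$
This is an ideal of $A_1$ and a Banach space, and $\Vert b\Vert\le\Vert b\Vert_B$. By Lemma \ref{unb} it contains every $\Delta(t)$, and $\sup_t\Vert\Delta(t)^2\Vert_B<\infty$.

For $x\in A_1$ let $\widetilde x$ be the operator of multiplication by $x$ on $B$. Then $\Vert\widetilde x\Vert\le\Vert x\Vert$ and $\rho(\widetilde x)\le\rho(x)$. It follows from (\ref{dal}) that $\Vert\widetilde C(t)\Vert\le1$, whence $\Vert\widetilde D(t)\Vert\le1+K$. So Proposition \ref{bdd} applies to $\widetilde C,\widetilde D$. It gives pairwise disjoint bounded cosine functions $S_r=1+X_r$, $r\in\Omega(m)$, of operators on $B$, which commute with every $\widetilde x$ and satisfy
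\begin{equation}\label{op}
\widetilde C(t)-1=\sum_rX_r(t),\qquad \widetilde D(t)-1=\sum_rX_r(rt).
\end{equation}

We claim that for $r\ne1$ the operator $X_r(t)$ is the multiplication by an element of $B$. Since the discrete group $\R$ is amenable, there is a net $(\nu)$ of finitely supported probability measures on $\R$ such that $\Vert\nu*\delta_u-\nu\Vert_1\to0$ for every $u$. The elements $b_\nu=\sum_g\nu(g)\Delta(g)^2$ form a bounded net in $B$. By (\ref{op}) and disjointness,
\begin{align*}
X_r(t)\widetilde\Delta(g)^2&=X_r(t)\big(S_r(g)-S_r(rg)\big)^2\\
&=X_r(t)\Big(1+\tfrac12S_r(2g)+\tfrac12S_r(2rg)-S_r((r+1)g)-S_r((r-1)g)\Big).
\end{align*}
For $k\ne0$, d'Alembert's equation gives
$$\Big\Vert X_r(t)\sum_g\nu(g)S_r(kg)\Big\Vert\le\Vert\nu*\delta_{t/k}-\nu\Vert_1\,\sup_s\Vert S_r(s)\Vert\longrightarrow0.$$
As $r\ne1$, it follows that $\Vert X_r(t)(1-\widetilde{b_\nu})\Vert\to0$. The identity
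$$X_r(t)b_\mu-X_r(t)b_\nu=X_r(t)(1-\widetilde{b_\nu})b_\mu-X_r(t)(1-\widetilde{b_\mu})b_\nu$$
now shows that $x_r(t)=\lim_\nu X_r(t)b_\nu$ exists in $B$. The function $x_r$ is bounded. For $b\in B$ we have $x_r(t)b=\lim_\nu X_r(t)\widetilde{b_\nu}b=X_r(t)b$, which proves the claim.

Apply the equation of $S_r$ and the disjointness relations to $b_\nu$, and pass to the limit. We obtain, for $r\neq1$, $x_r(0)=0$ and
\begin{gather}
x_r(s+t)+x_r(s-t)-2x_r(s)-2x_r(t)=2x_r(s)x_r(t),\label{small}\\
X_{r'}(s)x_r(t)=0\qquad(r'\in\Omega(m),\ r'\ne r).\label{ann}
\end{gather}
Equation (\ref{small}) is d'Alembert's equation for $1+x_r$. So the $C_r=1+x_r$, $r\ne1$, are pairwise disjoint bounded cosine functions. Set
$$C_1(t)=C(t)-\sum_{r\ne1}x_r(t),\qquad D_1(t)=D(t)-\sum_{r\ne1}x_r(rt).$$
By (\ref{op}), both $C_1(t)-1$ and $D_1(t)-1$ act on $B$ as $X_1(t)$, and so by (\ref{ann}) they annihilate all the $x_r(s)$. Both sides of an equation of the form (\ref{small}) are additive on mutually annihilating summands. Since $C-1$, $D-1$ and the $x_r$ satisfy this equation, so do $C_1-1$ and $D_1-1$. Thus $C_1$ and $D_1$ are cosine functions, disjoint from the other $C_r$.

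The function
$$N(t)=D_1(t)-C_1(t)=-\Delta(t)+\sum_{r\ne1}\big(x_r(t)-x_r(rt)\big)$$
is bounded, takes its values in $B$, and annihilates $B$. Hence $N(s)N(t)=0$, and the two formulae of (i) hold. If $\Vert C(t)\Vert=o(t)$, then $\Vert C_1(t)\Vert=o(t)$, and Lemma \ref{unb}(iii) applied to $C_1,D_1$ gives $N=0$.

(ii) Here $\Omega(m)=\{1\}$, so that $C_1=C$ and $D-C=N$. $\square$

\medskip
Conversely, if $C$ and $D$ have a decomposition as in (i), then $C-D$ is bounded and $\rho(C(t)-D(t))\le m$ for all $t$. Indeed, a character of $A_1$ vanishes on $N$ and on all but at most one of the functions $C_r-1$. The pairs $(\cos t,\cos\sqrt2t)$ and $(\cos t,\cos3t)$ show that the two constants cannot be increased.

The growth condition is optimal as well, even for strongly continuous functions. Let $w(x)=1+|x|$, let $U(t)$ be the translation group on $L^1(\R,w\,dx)\oplus L^1(\R,w^{-1}dx)$ with the sum norm, and set $J(f,h)=(0,f)$. Then $J^2=0$, $J$ commutes with $U$, and the inequality $w(t)\le w(x)w(x+t)$ gives $\Vert U(t)J\Vert\le1/w(t)$. So for $\varepsilon>0$ the operators $V(t)=U(t)(1+\varepsilon tJ)$ form a group. The commuting cosine functions
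$$C(t)=\tfrac12\big(U(t)+U(-t)\big),\qquad D(t)=\tfrac12\big(V(t)+V(-t)\big)$$
satisfy $\Vert C(t)\Vert\le1+|t|$ and $0<\dist(C,D)\le\varepsilon$.

Idempotents cannot be expected in general: consider $C(t)(x)=\cos(tx)$ and $D(t)(x)=\cos(t\max(x,3x))$ in the algebra of continuous functions on $[-1,1]$. They do appear in the following situation, which contains \cite[Theorem 3.6]{e1}.

\begin{corollary}
In Theorem \ref{main}(i), assume that $C$ is bounded, and that either $C$ is scalar or $C(t_0)-1$ is invertible in $A_1$ for some $t_0$. Then there are pairwise orthogonal idempotents $p_r\in A_1$, $r\in\Omega(m)$, with sum $1$, such that $D(t)=\sum_rC(rt)p_r$ for all $t$.
\end{corollary}

Proof: If $C(t_0)-1$ is invertible, set $p_r=(C_r(t_0)-1)(C(t_0)-1)^{-1}$. These elements have sum $1$, and $p_r(C_{r'}(t)-1)=0$ for $r'\ne r$. So they are orthogonal idempotents and $C_r(t)-1=(C(t)-1)p_r$, which gives the formula.

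The only remaining case is $C=1$. Multiplying $\sum_r(C_r(t)-1)=0$ by $C_r(t)-1$, we get $(C_r(t)-1)^2=0$, that is, $C_r(2t)-1=4(C_r(t)-1)$. Every $C_r$ is bounded, and so $C_r=1$ and $D=1$. $\square$

\medskip
The isolated points among strongly continuous bounded cosine functions on a Banach space were identified in \cite{bc}. Here is the corresponding result for an arbitrary algebra.

\begin{corollary}
A bounded cosine function $C$ in $A$ is isolated for $\dist$ if and only if its values lie in the centre of $A$. In this case $\dist(C,D)\ge\frac{8}{3\sqrt3}$ for every cosine function $D\ne C$.
\end{corollary}

Proof: If $C$ is central, apply Theorem \ref{main}(ii). If $xC(t_0)\ne C(t_0)x$, then $e^{sx}Ce^{-sx}$ differs from $C$ for small $s\ne0$ and tends uniformly to $C$ as $s\to0$. $\square$

\medskip
To pass to the origin we rescale in a sequence algebra, following the ultrapower argument of Chojnacki \cite{c2}.

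\begin{corollary}
Let $C,D$ be commuting cosine functions, with $C$ bounded near $0$. If $\limsup_{t\to0}\Vert C(t)-D(t)\Vert<\frac{8}{3\sqrt3}$, then $\lim_{t\to0}\Vert C(t)-D(t)\Vert=0$.
\end{corollary}

Proof: Let $t_n\to0$. The classes of $(C(st_n))_n$ and $(D(st_n))_n$, $s\in\R$, define two commuting bounded cosine functions in $\ell^\infty(A)/c_0(A)$, at distance less than $\frac{8}{3\sqrt3}$. They coincide by Theorem \ref{main}(ii), and $s=1$ gives $\Vert C(t_n)-D(t_n)\Vert\to0$. $\square$

\medskip
Although the constant is $2$ when $C=1$, it cannot be improved for pairs, as shown by $(\cos nt)_{n\ge1}$ and $(\cos3nt)_{n\ge1}$ in $\ell^\infty$.

\section{When the cosine functions do not commute}

Averaging is a classical way to prove that close homomorphisms are similar, see \cite{j,rt}. The usual estimate requires the distance to be small compared with the norms of the homomorphisms. For cosine families we obtain an absolute constant.

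We equip $A^{**}$ with the first Arens product. Thus $z\mapsto zy$ is weak$^*$ continuous for $y\in A^{**}$, and $z\mapsto az$ is weak$^*$ continuous for $a\in A$. Fix an invariant mean on the abelian group $G$. For a bounded map $F:G\to A^{**}$ let $M_g[F(g)]\in A^{**}$ be its weak$^*$ mean, so that $aM_g[F(g)]y=M_g[aF(g)y]$ for $a\in A$, $y\in A^{**}$.

\begin{theorem}\label{sim}
Let $C,D$ be bounded $G$-cosine families in $A$ such that $\dist(C,D)<\frac12$. Then $u=M_g[C(g)D(g)]$ is invertible in $A^{**}$, and $C(g)=uD(g)u^{-1}$ for $g\in G$. If $A$ is a dual space with separately weak$^*$ continuous product, for example $A={\mathcal B}(X)$ with $X$ reflexive, the same holds with $A$ in place of $A^{**}$.
\end{theorem}

Proof: We work in $A^{**}$; the proof of the last assertion is identical. Set $\Delta=C-D$ and $m=\dist(C,D)$. For $X,Y\in\{C,D\}$ and $z\in A^{**}$ set
$$\Phi_{XY}z=M_g[X(g)zY(g)],\qquad\Pi_Yz=M_g[zY(2g)],$$
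and let $I_{XY}=\{z:X(h)z=zY(h)\text{ for all }h\}$. By (\ref{dal}) and invariance of the mean, $\Phi_{XY}$ takes its values in $I_{XY}$. In particular $u\in I_{CD}$. For the same reasons $\Pi_Y$ is a projection onto $Z_Y=\{z:zY(2h)=z\text{ for all }h\}$, and it leaves $I_{XY}$ invariant. For $z\in I_{XY}$ we have $\Phi_{XY}z=M_g[zY(g)^2]=\frac12(1+\Pi_Y)z$. The inverse of $\frac12(1+\Pi_Y)$ is $2-\Pi_Y$, and so
$$E_{XY}=(2-\Pi_Y)\Phi_{XY}$$
is a projection onto $I_{XY}$.

Let $\Psi=\Phi_{CY}-\Phi_{DY}$. Then
$$\Psi^nz=M_{g_1}\cdots M_{g_n}\big[\Delta(g_1)\cdots\Delta(g_n)\,z\,Y(g_n)\cdots Y(g_1)\big].$$
A product of values of $Y$ is a convex combination of values of $Y$, so $\Vert\Psi^n\Vert\le m^n\sup_g\Vert Y(g)\Vert$. The subspace $Z_Y$ is invariant under $\Psi$. The operator $\Lambda_Y:=E_{CY}-E_{DY}=(2-\Pi_Y)\Psi$ acts as $\Psi$ on $Z_Y$ and as $2\Psi$ on $A^{**}/Z_Y$. Both operators have spectral radius at most $2m<1$, and so $1\pm\Lambda_Y$ is invertible.

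Choose $z$ such that $z-E_{CC}z+E_{DC}z=1$, and set $v=E_{DC}z\in I_{DC}$. Applying the projection $E_{CC}$ gives $E_{CC}v=1$. But $\Phi_{CC}v=M_g[C(g)D(g)v]=uv$, and so $uv=\frac12(1+P)$, where $P=\Pi_C1$. The element $P$ belongs to $Z_C$ and commutes with $C$, hence $P^2=M_g[C(2g)P]=P$. Therefore $v'=v(2-P)$ belongs to $I_{DC}$ and $uv'=1$.

Finally $y=v'u-1$ belongs to $I_{DD}$, and $\Phi_{CD}y=M_g[C(g)D(g)y]=uy=0$. Thus $E_{CD}y=0$ and $E_{DD}y=y$, so that $(1+\Lambda_D)y=0$ and $y=0$. Hence $u$ is invertible. $\square$

\medskip
The bidual cannot be avoided. Let $S(t)f(x)=\frac12(f(x+t)+f(x-t))$ and $\xi=\varepsilon\tanh$, and define on $C_0(\R)\oplus\C$, with the sum norm,
$$C(t)(f,\lambda)=(S(t)f,\lambda),\qquad D(t)(f,\lambda)=\big(S(t)f+\lambda(S(t)\xi-\xi),\lambda\big).$$
These are bounded cosine functions with $\dist(C,D)\le2\varepsilon$, and $C$ fixes $(0,1)$. If $D$ fixes $(f,\lambda)$, then $f+\lambda\xi$ is bounded and affine, hence constant, and its limits at $\pm\infty$ give $\lambda=0$ and $f=0$. So $C$ and $D$ are not similar as operator families.

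We conclude by showing that $\frac12$ cannot be replaced by any constant larger than $\sqrt2$. The construction uses the standard representation of the canonical anticommutation relations.

\begin{proposition}
For every $n\ge1$ there are two continuous cosine functions $C,D$ of selfadjoint matrices of size $2^{n-1}$ which are not similar and satisfy $\dist(C,D)\le\sqrt{2+2/n}$. This bound is less than $\frac{8}{3\sqrt3}$ for $n\ge6$.
\end{proposition}

Proof: Let $a_1^*,\dots,a_n^*$ be the creation operators on the exterior algebra of $\C^n$, so that $(\sum z_ja_j^*+\overline{z_j}a_j)^2=\sum|z_j|^2$ for $z\in\C^n$. Set $w_j=\frac{2(n+1-j)}{n(n+1)}$. Then $\sum w_j=1$, and $\sum w_j\cos jt\ge-\frac1n$ by positivity of the Fej\'er kernel. Let
$$H=\sum_j j\,a_j^*a_j,\qquad\gamma=\sum_j\sqrt{w_j}\,(a_j^*+a_j).$$
The operator $\gamma$ is a selfadjoint unitary which exchanges the even and odd subspaces, while $H$ preserves them. Since $e^{itH}a_j^*e^{-itH}=e^{ijt}a_j^*$, we have
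$$\Vert e^{itH}-\gamma e^{itH}\gamma\Vert^2=\Vert\gamma-e^{itH}\gamma e^{-itH}\Vert^2=\sum_jw_j|1-e^{ijt}|^2\le2+\frac2n.$$
Let $C(t)$ and $D(t)$ be the restrictions of $\cos(tH)$ and $\gamma\cos(tH)\gamma$ to the even subspace. Then $\dist(C,D)\le\sqrt{2+2/n}$. The vacuum vector is fixed by $C$. On the other hand $D$ is unitarily equivalent to the restriction of $\cos(tH)$ to the odd subspace, where $H\ge1$, and so it fixes no nonzero vector. The last assertion follows from $\frac73<\frac{64}{27}$. $\square$

\end{document}
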